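\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CL}{\mathbb L}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\bb}{\mathcal B}
\newcommand{\ee}{\mathcal E}
\newcommand{\xx}{\mathcal X}
\newcommand{\ts}{\mathcal T}
\newcommand{\oo}{\mathfrak o}
\newcommand{\lf}{\mathsf l}
\newcommand{\vd}{\vec d}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
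\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Rat}{Rat}

\begin{document}
\title{Stationary disk descendents of $\CP^1$: A short proof of the tree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Buryak, Netser Zernik, Pandharipande and Tessler for the equivariant stationary descendents of disk maps to $(\CP^1,\RP^1)$. We deform the integrand by a factor $e^{tD\eta}$. Stokes' theorem gives a quadratic differential equation in $t$, the fixed points give the limit at $t=\infty$, and the solution is the sum over trees. No integration over corners is required.
\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

\subsection{Background}
Integrals over the moduli space of genus $0$ stable maps to $\CP^1$ can be computed by torus localization \cite{Kon,GP}, and the stationary descendents of $\CP^1$ are known in every genus \cite{OP}. For maps from disks, the moduli space has a boundary. An integral then depends on boundary conditions, and the fixed-point formula acquires corrections.

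Buryak, Netser Zernik, Pandharipande and Tessler \cite{BNPT} defined the stationary disk descendents of $(\CP^1,\RP^1)$ by means of \emph{coherent} boundary conditions. Their main theorem evaluates these invariants as sums over trees of fixed-point contributions. The formula and its conjectural extension to higher genus have since been related to mirror symmetry by Yu and Zong \cite{YZ}.

The argument of \cite{BNPT}, which is the only one we know of, starts from a localization formula with a term for the corners of each codimension. A projection formula gives a recursion among these terms, and the signs come from a chamber decomposition of the moduli space. Here we obtain the full equivariant theorem from a single differential equation, in which only the boundary of codimension $1$ appears. We use the definitions of \cite{BNPT}, but none of its results.

\subsection{Notations}
Let $S^1$ act on $\CP^1$ by rotations preserving $L=\RP^1$, with tangent weights $\pm2$ at the fixed points $p_\pm$. We orient $L$ as the boundary of the hemisphere containing $p_+$. The generator of the action is $\xi$, and $d\theta$ is the invariant form on $L$ with
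\[
\int_Ld\theta=1,\qquad d\theta(\xi)=2.
\]
The equivariant parameter is $u$, so the Euler class of $T_{p_\pm}\CP^1$ is $\pm2u$.

The degree $\vd=(d^+,d^-)\in\Z_{\geq0}^2$ of a disk map counts how often it covers the two hemispheres. A \emph{specification} is a pair $\delta=(\lf,\vd)$, where $\lf$ is a finite set of labels of interior markings and $\vd\neq(0,0)$.\footnote{Degree $(0,0)$ is allowed in \cite{BNPT}. In that degree the integrand is zero and there are no fixed points, so both sides of the theorem vanish, as does the contribution of any tree with such a vertex.} We write $\delta=\delta_1+\delta_2$ if $\lf=\lf_1\sqcup\lf_2$ and $\vd=\vd_1+\vd_2$. The boundary of the disk winds
\[
k_\delta=d^+-d^-
\]
times around $L$. Throughout, each label $i$ comes with an integer $a_i\geq0$ and a sign $\epsilon_i$.

\subsection{The localization formula for stationary descendents}

\subsubsection{Fixed-point graphs}
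A \emph{closed graph} $\Gamma$ of type $(\lf,d)$ is a tree with signs $\mu(v)=\pm1$ on the vertices, opposite at the two ends of each edge, positive degrees $d_e$ on the edges with sum $d$, and a map $i\mapsto v(i)$ from $\lf$ to the vertices.

\emph{Disk graphs} of type $\delta$ exist only when $k_\delta\neq0$. Put $m=|k_\delta|$ and $\mu=\sgn k_\delta$. A disk graph is a tree as above with $\sum d_e=\min(d^+,d^-)$, together with one half-edge of degree $m$ attached to a vertex of sign $\mu$.

Let $\val(v)$ be the number of flags at $v$, including the half-edge. For a flag $h$ of degree $d_h$ at $v$, set
\[
u_v=2\mu(v)u,\qquad\omega_h=u_v/d_h.
\]
A vertex is \emph{stable} if its number $n_v$ of flags and labels is at least $3$. Let $\M_\Gamma$ be the product of the spaces $\M_{0,n_v}$ over the stable vertices. Its cotangent line classes are denoted $\psi_h,\psi_i$.

\subsubsection{Graph contributions}
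Define
\begin{equation}\label{eq:euler}
e_\Gamma^{-1}=H\prod_e\frac{(-1)^{d_e}d_e^{2d_e}}{(d_e!)^2(2u)^{2d_e}}\prod_vu_v^{\val(v)-1}V_v,
\end{equation}
where $H=1$ for a closed graph, $H=\dfrac{\mu^{m+1}m^m}{m!\,(2u)^m}$ for a disk graph, and
\[
V_v=\begin{cases}
\prod_{h\text{ at }v}(\omega_h-\psi_h)^{-1},&\text{if $v$ is stable},\\
(\omega_{h_1}+\omega_{h_2})^{-1},&\text{if $v$ has two flags and no label},\\
\omega_h,&\text{if $v$ has one flag and no label},\\
1,&\text{if $v$ has one flag and one label}.
\end{cases}
\]
In the last case we set $\psi_i=-\omega_h$ for the label $i$ and the flag $h$. Let $\alpha_\Gamma=\prod_{i\in\lf}u_{v(i)}\psi_i^{a_i}$ if $\mu(v(i))=\epsilon_i$ for all $i$, and $\alpha_\Gamma=0$ otherwise. Let $A_\Gamma$ be the product of $|\Aut(\Gamma)|$ and the degrees of all edges and half-edges. We denote by $I(\delta)$ and $I(\lf,d)$ the sums
\[
\sum_\Gamma\frac1{A_\Gamma}\int_{\M_\Gamma}e_\Gamma^{-1}\alpha_\Gamma
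\]
over disk graphs of type $\delta$ and over closed graphs of type $(\lf,d)$, respectively.

\begin{rem}
In \cite{BNPT}, $e_\Gamma^{-1}$ is the inverse Euler class of the normal bundle, with vertex factors taken from the closed theory. The display in \S1.5.3 of the arXiv version has $(2u)^{-1}$ in place of $u_v^{-1}$ at stable vertices, and omits $u_v$ at unlabeled vertices with two flags. These are misprints. The first would give $-1$ for the closed degree $1$ invariant with two insertions of $p_-$, and the second would give a nonzero integral of $1$ over the closed moduli space of degree $2$. Formula \eqref{eq:euler} has the standard factors.
\end{rem}

\subsubsection{The tree formula}
Let $\ts(\delta)$ be the set of isomorphism classes of trees whose vertices carry specifications $\delta_v$ with $\sum\delta_v=\delta$. We use the convention $0^0=1$.

\begin{thm*}[\cite{BNPT}]
For $\delta=(\lf,\vd)$, the stationary disk descendents are given by
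\begin{equation}\label{eq:main}
\Big\langle\prod_{i\in\lf}\tau^{\epsilon_i}_{a_i}\Big\rangle_{0,\vd}
=\sum_{T\in\ts(\delta)}\frac{(-2u)^{-|E(T)|}}{|\Aut(T)|}\prod_{v}k_{\delta_v}^{\val(v)}I(\delta_v)
+\begin{cases}\frac{d}{2u}I(\lf,d),&\text{if }\vd=(d,d),\\0,&\text{otherwise}.\end{cases}
\end{equation}
\end{thm*}

The complete statement, including the boundary conditions, is Theorem \ref{thm:main}.

\subsection{The method and its sources}
Let $\alpha_\delta$ be the integrand and $D$ the equivariant differential. We choose $1$-forms $\eta_\delta$ on the moduli spaces which are additive when a disk breaks in two, up to the term $d\theta$ evaluated at the node. For $k_\delta\neq0$, the integrals $Z_\delta(t)=\int\alpha_\delta e^{tD\eta_\delta}$ then satisfy
\[
Z_\delta'=\frac{e^{-2ut}}{2}\sum_{\delta_1+\delta_2=\delta}k_{\delta_1}k_{\delta_2}Z_{\delta_1}Z_{\delta_2}.
\]
For $k_\delta=0$ there is one more term. The invariant is $Z_\delta(0)$, and the fixed-point contribution is $Z_\delta(\infty)$.

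The factor $e^{tD\eta}$ is a classical device in equivariant localization \cite{Bis,Wit}. Netser Zernik \cite{NZloc} applied it to disks in $\CP^{2m}$, where a sum of integrals over auxiliary spaces indexed by trees is independent of $t$. We apply it on the moduli space alone, and the dependence on $t$ produces the trees. Solving a quadratic differential equation by trees is also classical, see \cite{BK}. The use of $d\theta$ at the node, the orientation by branch points and the boundary multiplicities of Lemma \ref{lem:boundary} come from \cite{BNPT}, and our equation takes the place of the corner recursion found there. The capping of disks in Section \ref{sec:proof} follows an idea of Li and Song \cite{LS}.

We rely on four general results, each stated where it is used: the construction of the moduli spaces \cite{NZmod}, the fixed-point formula for orbifolds without boundary \cite{Mei}, the local nature of deformations of maps to a curve \cite{Vak}, and the closed genus $0$ graph contributions \cite{Kon,GP}.

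\subsection{Structure of the paper}
Section \ref{sec:moduli} recalls the definition of the invariants and states the theorem. The differential equation is derived and solved in Section \ref{sec:loc}. In Section \ref{sec:proof}, we evaluate the fixed-point contributions and deduce the theorem. Two statements about orientations are postponed to Section \ref{sec:or}.

\section{Disk maps and stationary descendent integrals}\label{sec:moduli}
We describe the moduli space, its boundary and its orientation, and then the integrands.

\subsection{Equivariant forms}
Equivariant forms are invariant differential forms with polynomial dependence on $u$, and $D=d-u\iota_\xi$. Integrals over orbifolds are weighted by the inverse order of the isotropy group. If $\xx$ is a compact oriented $S^1$-orbifold with corners and $\partial\xx$ is oriented with the outward normal first, then
\[
\int_\xx D\gamma=\int_{\partial\xx}\gamma.
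\]
If $\partial\xx=\emptyset$ and $D\gamma=0$, the fixed-point formula \cite[Theorem 2.1]{Mei} reads
\begin{equation}\label{eq:AB}
\int_\xx\gamma=\int_{\xx^{S^1}}\frac{\gamma}{e(N)},
\end{equation}
where $e(N)$ is the equivariant Euler class of the normal bundle. The formula also holds when $\partial\xx$ is disjoint from the fixed points and from the support of $\gamma$. Indeed, take an invariant compact neighborhood of these two sets with smooth boundary, double it, and extend $\gamma$ by zero.

We will need the following standard extension lemma.

\begin{lem}\label{lem:extend}
Let $\xx$ be an $S^1$-orbifold with corners, not necessarily compact. An invariant $1$-form on $\partial\xx$ extends to an invariant $1$-form on $\xx$ if its two pullbacks to each corner of codimension $2$ agree. The same holds for invariant connections on an equivariant line bundle over $\xx$.
\end{lem}
\begin{proof}
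Work in a chart $[0,\infty)^c\times\R^n$. For $\emptyset\neq J\subset\{1,\dots,c\}$, the given form induces a well-defined form $\gamma_J$ on $\{x_j=0,\ j\in J\}$. Let $r_J$ be the coordinate projection to this set. Then $\sum_J(-1)^{|J|-1}r_J^*\gamma_J$ is an extension, since on $x_j=0$ the terms $J\not\ni j$ and $J\cup\{j\}$ cancel and leave $\gamma_{\{j\}}$. Average over the group of the chart, patch by a partition of unity, and average over $S^1$. For connections, subtract a fixed invariant connection first.
\end{proof}

\subsection{The moduli space and its boundary}\label{ss:boundary}
Let $\M_\delta$ be the moduli space of stable disk maps of specification $\delta$, without boundary markings. Let $\M_{\lf,d}$ be the moduli space of closed genus $0$ stable maps to $\CP^1$ of degree $d$ with markings $\lf$.

By \cite[Theorem 1]{NZmod}, $\M_\delta$ is a compact $S^1$-orbifold with corners. A chart at a disk map is obtained from the deformation space of its double, by taking real points and requiring the smoothing parameter of each real node to be nonnegative. In particular,
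\begin{equation}\label{eq:dim}
\dim\M_\delta=2(d^++d^--1+|\lf|).
\end{equation}
Evaluation and forgetful maps are induced from the closed ones, so they pull back smooth forms to smooth forms.

A point of $\partial\M_\delta$ is a map together with a chosen real node of its double. There are three kinds of faces.
\begin{enumerate}[(i)]
\item For $\delta_1+\delta_2=\delta$, the space $\bb=\bb(\delta_1,\delta_2)$ parameterizes two disk maps of these specifications joined at a boundary node. The union over ordered pairs covers this part of the boundary twice. Forgetting the node gives a map
\[
\pi:\bb\to\M_{\delta_1}\times\M_{\delta_2}.
\]
\item If $\vd=(d,d)$, the boundary of the disk can shrink to a point. The \emph{exceptional face} $\ee$ parameterizes closed maps with one extra point lying over $L$. It has no boundary. Forgetting the extra point gives a map
\[
\pi:\ee\to\M_{\lf,d}.
\]
\item On a \emph{ghost face}, one side of the boundary node has degree $(0,0)$. By stability that side carries a marking, which lies over $L$.
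\end{enumerate}
On $\bb$ and $\ee$, let $\ev$ be the evaluation at the node or at the extra point, and put
\[
\phi=\ev^*d\theta,\qquad\text{so that}\qquad\phi(\xi)=2,\quad D\phi=-2u.
\]

\subsection{Local coordinates and the orientation}\label{ss:local}
The \emph{special loci} of a closed stable map $g$ to $\CP^1$ are the connected components of the set consisting of the markings and the points where $g$ is not a local isomorphism. The deformation space of $g$ is the product of the deformation spaces of its germs along the special loci \cite[Proposition 4.3]{Vak}. Concretely, all nearby maps restrict to the same unramified cover outside small disks around the images of the special loci, and the pieces over these disks can be deformed independently and glued back.

We use three of these factors explicitly. An unramified marking is deformed by moving its image. The germ $z^m$ has the deformations
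\begin{equation}\label{eq:zm}
z^m+b_2z^{m-2}+\dots+b_m,
\end{equation}
so a simple ramification point has its branch value as coordinate. A node with two unramified branches has the deformations $x_1x_2=\tau$, $g=w+x_1+x_2$, with coordinates $(w,\tau)$.

Call a map \emph{generic} if its domain is smooth, its ramification is simple and its markings are unramified. Near a generic disk map $f$, the branch values and the images of the markings are coordinates. Those coming from interior points are complex, and we write $\oo_\C$ for their complex orientation. Choose an unramified base point on the boundary of the disk. Let $\sigma=\pm1$ be the sign of the derivative of $f$ along the boundary at this point. Let $Y_1,\dots,Y_{2r}\in L$ be the images of the boundary ramification points, in the order in which these points are met starting from the base point. Set
\begin{equation}\label{eq:or}
\oo=\sigma\,dY_1\wedge\dots\wedge dY_{2r}\wedge\oo_\C.
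\end{equation}
Moving the base point past a ramification point changes $\sigma$ and permutes the $Y_j$ cyclically, so $\oo$ does not change. For $r>0$ we may take $\sigma=1$, and for $r=0$ we have $\sigma=\sgn k_\delta$. Thus \eqref{eq:or} is the canonical orientation of \cite[\S6.2]{BNPT}.

The next two lemmas are proved in Section \ref{sec:or}.

\begin{lem}\label{lem:or}
Formula \eqref{eq:or} extends to an orientation of $\M_\delta$.
\end{lem}

\begin{lem}\label{lem:boundary}
For every form $\gamma$ on the target of $\pi$,
\[
\int_{\bb(\delta_1,\delta_2)}\phi\wedge\pi^*\gamma=k_{\delta_1}k_{\delta_2}\int_{\M_{\delta_1}\times\M_{\delta_2}}\gamma,
\qquad\qquad
\int_\ee\phi\wedge\pi^*\gamma=-d\int_{\M_{\lf,d}}\gamma.
\]
\end{lem}

\subsection{Coherent integrands and descendents}
Pullbacks from the factors of a product are omitted from the notation.

\begin{defn}[{\cite[\S2.4]{BNPT}}]
A \emph{coherent integrand} consists of $D$-closed equivariant forms of even degree, $\alpha_\delta$ on each $\M_\delta$ and $\beta_{\lf,d}$ on each $\M_{\lf,d}$, such that $\alpha_\delta$ restricts to zero on the ghost faces and
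\[
\alpha_\delta|_{\bb(\delta_1,\delta_2)}=\pi^*(\alpha_{\delta_1}\alpha_{\delta_2}),\qquad
\alpha_\delta|_\ee=\pi^*\beta_{\lf,d}.
\]
\end{defn}

Let $\rho_\pm$ be an equivariant form Poincar\'e dual to $p_\pm$ and supported in the open hemisphere around $p_\pm$. We call a coherent integrand \emph{tautological} if every $\alpha_\delta$ and $\beta_{\lf,d}$ has the form
\begin{equation}\label{eq:taut}
\prod_{i\in\lf}\psi_i^{a_i}\,\ev_i^*\rho_{\epsilon_i},
\end{equation}
with $\psi_i$ the equivariant Chern form of an invariant connection on the cotangent line $\CL_i$. The descendents are defined by integrating a tautological coherent integrand,
\[
\Big\langle\prod_{i\in\lf}\tau^{\epsilon_i}_{a_i}\Big\rangle_{0,\vd}=\int_{\M_\delta}\alpha_\delta.
\]

\begin{rem}
Such integrands exist, by an induction like that of \cite[\S2.5]{BNPT}. Fix connections on the closed spaces, and construct the connection on $\CL_i$ over the open set $\{\ev_i\notin L\}\subset\M_\delta$ by induction on $d^++d^-+|\lf|$. On each face of this set, $\CL_i$ is pulled back from the moduli space of the piece which carries $i$, because forgetting a point over $L$ contracts only components over $L$. Prescribe the pulled-back connection. At a corner of codimension $2$ the disk has three pieces, and both prescriptions are the pullback from the piece which carries $i$. Lemma \ref{lem:extend} therefore applies. Finally, interpolate with any global invariant connection where $\ev_i$ is close to $L$ and outside the supports of $\rho_\pm$. The forms \eqref{eq:taut} are then coherent.
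\end{rem}

\begin{thm}[{\cite[Theorem 2.18]{BNPT}}]\label{thm:main}
Formula \eqref{eq:main} holds for every tautological coherent integrand. Consequently, the descendents do not depend on the choice of this integrand, and the right side of \eqref{eq:main} is zero when $1+\sum a_i<d^++d^-$.
\end{thm}

\section{Localization for coherent integrands}\label{sec:loc}
In this section we integrate an arbitrary coherent integrand. The result is \cite[Theorem 3.9]{BNPT}, written with unlabeled trees.

\subsection{Statement of the formula}
Put
\[
F_\delta=\int_{\M_\delta^{S^1}}\frac{\alpha_\delta}{e(N)},\qquad
C_\delta=\begin{cases}d\int_{\M_{\lf,d}}\beta_{\lf,d},&\text{if }\vd=(d,d),\\0,&\text{otherwise},\end{cases}
\]
and define the polynomial
\[
P_\delta(s)=\sum_{T\in\ts(\delta)}\frac{s^{|E(T)|}}{|\Aut(T)|}\prod_vk_{\delta_v}^{\val(v)}F_{\delta_v}.
\]

\begin{thm}\label{thm:loc}
Every coherent integrand satisfies
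\[
\int_{\M_\delta}\alpha_\delta=P_\delta\Big(-\frac1{2u}\Big)+\frac{C_\delta}{2u}.
\]
\end{thm}

Both sides are Laurent polynomials in $u$, so for the rest of the section we take $u$ to be a positive real number.

\subsection{The auxiliary $1$-forms}

\begin{lem}\label{lem:eta}
There are invariant real $1$-forms $\eta_\delta$ on the spaces $\M_\delta$ with $\eta_\delta(\xi)\geq0$ and
\begin{equation}\label{eq:eta}
\eta_\delta|_{\bb(\delta_1,\delta_2)}=\pi^*(\eta_{\delta_1}+\eta_{\delta_2})+\phi,\qquad\eta_\delta|_\ee=\phi.
\end{equation}
\end{lem}
\begin{proof}
These conditions are preserved by pullback along the maps which forget all the markings. We may therefore assume $\lf=\emptyset$, and then there are no ghost faces.

By induction on $d^++d^-$, equations \eqref{eq:eta} define a form on all of $\partial\M_\delta$. At a corner of codimension $2$, two boundary nodes cut the disk into a chain of three pieces, each of nonzero degree by stability. By the inductive hypothesis, both pullbacks to the corner equal
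\[
\eta_{\delta_1}+\eta_{\delta_2}+\eta_{\delta_3}+\phi_{12}+\phi_{23},
\]
where $\phi_{12},\phi_{23}$ belong to the two nodes. Lemma \ref{lem:extend} gives an invariant extension $\eta$, and $\eta(\xi)\geq2$ on the boundary. Take $\eta_\delta=\chi(\eta(\xi))\,\eta$, where $\chi\geq0$ is a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
\end{proof}

\subsection{The differential equation}
For $t\geq0$, define
\[
Z_\delta(t)=\int_{\M_\delta}\alpha_\delta\,e^{tD\eta_\delta}.
\]

\begin{prop}\label{prop:ode}
We have
\begin{equation}\label{eq:ode}
Z_\delta'(t)=e^{-2ut}\Big(\frac12\sum_{\delta_1+\delta_2=\delta}k_{\delta_1}k_{\delta_2}Z_{\delta_1}(t)Z_{\delta_2}(t)-C_\delta\Big),
\qquad\lim_{t\to\infty}Z_\delta(t)=F_\delta.
\end{equation}
\end{prop}
\begin{proof}
By Stokes' theorem,
\[
Z_\delta'(t)=\int_{\M_\delta}D\big(\eta_\delta\,\alpha_\delta\,e^{tD\eta_\delta}\big)=\int_{\partial\M_\delta}\eta_\delta\,\alpha_\delta\,e^{tD\eta_\delta}.
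\]
The last integrand is zero on the ghost faces. Since $D\phi=-2u$, it equals $e^{-2ut}\phi\wedge\pi^*\beta_{\lf,d}$ on $\ee$, and on $\bb(\delta_1,\delta_2)$ it equals
\[
e^{-2ut}\big(\pi^*(\eta_{\delta_1}+\eta_{\delta_2})+\phi\big)\wedge\pi^*\big(\alpha_{\delta_1}e^{tD\eta_{\delta_1}}\,\alpha_{\delta_2}e^{tD\eta_{\delta_2}}\big).
\]
The part without $\phi$ is pulled back from a space of dimension $\dim\bb-1$, so its integral is zero. Lemma \ref{lem:boundary} now gives the differential equation.

For the limit, let $\lambda$ be the $1$-form dual to $\xi$ in an invariant metric. Away from the fixed points, $Q=\lambda/D\lambda$ is defined and $DQ=1$. There are no fixed points on $\partial\M_\delta$, as there are none on $L$. Choose an invariant function $\kappa$ equal to $0$ near the fixed points and to $1$ near the boundary, and write
\[
\alpha_\delta=\gamma+D(\kappa Q\alpha_\delta).
\]
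The form $\gamma$ is $D$-closed, vanishes near the boundary, and equals $\alpha_\delta$ near the fixed points. Hence $\int\gamma\,e^{tD\eta_\delta}$ is independent of $t$ by Stokes' theorem, and equals $F_\delta$ by \eqref{eq:AB}. It follows that
\[
Z_\delta(t)-F_\delta=\int_{\partial\M_\delta}Q\,\alpha_\delta\,e^{t\,d\eta_\delta}\,e^{-tu\,\eta_\delta(\xi)}.
\]
Only $\bb$ and $\ee$ contribute, and on them $\eta_\delta(\xi)\geq2$. As $e^{t\,d\eta_\delta}$ is a polynomial in $t$, the right side tends to zero.
\end{proof}

\subsection{Solution of the equation}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The polynomial $2P_\delta'(s)$ is a sum over trees with a chosen oriented edge, weighted by the inverse order of the group of automorphisms preserving this choice. Cutting the edge gives an ordered pair of rooted trees $(T_1,v_1)$, $(T_2,v_2)$ and leaves a factor $k_{\delta_{v_1}}k_{\delta_{v_2}}$. For $T_j\in\ts(\delta_j)$, the sum of $k_{\delta_{v_j}}$ over the possible roots is $k_{\delta_j}$. Therefore
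\[
P_\delta'=\frac12\sum_{\delta_1+\delta_2=\delta}k_{\delta_1}k_{\delta_2}P_{\delta_1}P_{\delta_2},\qquad P_\delta(0)=F_\delta.
\]
Substitute $s=-e^{-2ut}/(2u)$, so that $ds/dt=e^{-2ut}$ and $s\to0$ as $t\to\infty$. Since $k_\delta C_\delta=0$ for every $\delta$, the functions $P_\delta(s)-sC_\delta$ satisfy \eqref{eq:ode}. The solution of \eqref{eq:ode} is unique, by induction on $d^++d^-$. Thus
\[
Z_\delta(t)=P_\delta(s)-sC_\delta,
\]
and the theorem is the case $t=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
It remains to evaluate $F_\delta$ and $C_\delta$. We use the following description of the closed fixed loci \cite{Kon}, \cite[\S4]{GP}. The components of $\M_{\lf,d}^{S^1}$ are indexed by the closed graphs $\Gamma$ of type $(\lf,d)$. Each is the quotient of $\M_\Gamma$ by a group of order $A_\Gamma$, and the inverse Euler class of its normal bundle $N_\Gamma$ is \eqref{eq:euler}.

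\begin{lem}\label{lem:fixed}
For a tautological coherent integrand, $\int_{\M_{\lf,d}}\beta_{\lf,d}=I(\lf,d)$ and $F_\delta=I(\delta)$.
\end{lem}
\begin{proof}
All special loci of the double of a fixed disk map $f$ lie over $p_\pm$. So $f$ consists of contracted curves, spheres mapped by $z\mapsto z^{d_e}$, and one disk mapped by $z\mapsto z^m$ onto the hemisphere of $p_\mu$, where $\mu m=k_\delta$. As in the closed case, the fixed components are the quotients of $\M_\Gamma$, for disk graphs $\Gamma$, by the groups of order $A_\Gamma$ formed by graph automorphisms and deck transformations.

In both the closed and the disk case, the class of \eqref{eq:taut} restricts to $\alpha_\Gamma$. Indeed, $\rho_\pm$ equals $\pm2u$ at $p_\pm$ and $0$ at $p_\mp$. The line $\CL_i$ is the usual cotangent line if $v(i)$ is stable, and is trivial of weight $-\omega_h$ otherwise. The first equality now follows from \eqref{eq:AB}. For the second, we must show that \eqref{eq:euler} is the inverse Euler class for disk graphs too.

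Let $\Def(f)$ be the product of the deformation spaces of the special loci in the domain of $f$. The double of $f$ has deformation space $\Def(f)\times\overline{\Def(f)}$, and conjugation exchanges the factors. Hence the complex manifold $\Def(f)$ is a chart of $\M_\delta$. Maps near $f$ have no boundary ramification, so \eqref{eq:or} is $\mu$ times its complex orientation.

Cap $f$ by attaching the standard degree $m$ cover of the opposite hemisphere. The result is a closed fixed map, whose graph $\widehat\Gamma$ is obtained by completing the half-edge of $\Gamma$ to an edge ending in an unlabeled vertex. Its deformation space is the product of $\Def(f)$ with the space \eqref{eq:zm} over $p_{-\mu}$. Multiplying \eqref{eq:zm} by $c$ and rescaling $z$ multiplies $b_j$ by $c^{j/m}$. The splitting is canonical, so over $\M_\Gamma$ the bundle $N_{\widehat\Gamma}$ is the sum of $N_\Gamma$ and trivial lines of weights $-2\mu uj/m$, for $2\leq j\leq m$.

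For the orientation \eqref{eq:or}, the inverse Euler class of $N_\Gamma$ is therefore
\[
\mu\,e_{\widehat\Gamma}^{-1}\prod_{j=2}^m\frac{-2\mu uj}{m}.
\]
The new vertex of $\widehat\Gamma$ has the factor $-2\mu u/m$, which we include in the product as $j=1$. Together with the factor of the new edge, we obtain
\[
\mu\cdot\frac{(-1)^mm^{2m}}{(m!)^2(2u)^{2m}}\prod_{j=1}^m\frac{-2\mu uj}{m}=\frac{\mu^{m+1}m^m}{m!\,(2u)^m}=H.
\]
All other factors of \eqref{eq:euler} are the same for $\Gamma$ and $\widehat\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substituting Lemma \ref{lem:fixed} in Theorem \ref{thm:loc} gives \eqref{eq:main}, whose right side involves no choices. If $1+\sum a_i<d^++d^-$, then the degree $2\sum(a_i+1)$ of $\alpha_\delta$ is smaller than the dimension \eqref{eq:dim}, and the left side is zero.
\end{proof}

\begin{ex}
For $\langle\tau_1^+\rangle_{0,(2,0)}$ there are two trees. The tree with one vertex has $I=-\frac12$. The other has two vertices of degree $(1,0)$, with $I=-2u$ at the marked one and $I=1$ at the unmarked one. So $Z(t)=-\frac12+e^{-2ut}$, and the invariant is $\frac12$.
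\end{ex}

\section{The canonical orientation and the boundary}\label{sec:or}
We now prove Lemmas \ref{lem:or} and \ref{lem:boundary}, using only \S\ref{ss:boundary} and the coordinates of \S\ref{ss:local}. On the target we choose a coordinate in which the hemisphere of $p_+$ is the upper half-plane.

\subsection{A global formula for the orientation}

\begin{proof}[Proof of Lemma \ref{lem:or}]
Nodal maps lie on the boundary or in codimension at least $2$, so it suffices to treat maps with smooth domain. Markings only add complex coordinates, so we may assume $\lf=\emptyset$. Put $n=d^++d^-$. Our maps then form an open subset of $\Rat_n/PSL_2(\R)$, where $\Rat_n$ is the manifold of real rational functions $f=p/q$ of degree $n$.

Let $R_j$ be the space of real polynomials of degree at most $j$, oriented by $1,z,\dots,z^j$. A tangent vector at $f$ has the form $a/q^2$ with $a=\dot pq-p\dot q$. As $p,q$ are coprime, this identifies $T_f\Rat_n$ with $R_{2n}$. Rescaling $(p,q)$ multiplies $a$ by a positive number, so $\Rat_n$ is oriented. The quotient by the connected group $PSL_2(\R)$, whose Lie algebra is $R_2\,\partial_z$, is then oriented as well. Its oriented tangent space is
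\[
R_{2n}/WR_2,\qquad W=p'q-pq'.
\]

We compare this orientation with \eqref{eq:or} on the dense set of generic maps with finite branch values. Put the base point at $z=\infty$. Then $W$ has degree $2n-2$, and its leading coefficient has sign $\sigma$. So the orientation of $R_{2n}/WR_2$ is $\sigma^3=\sigma$ times that of the basis $1,z,\dots,z^{2n-3}$.

Let $y_1<\dots<y_{2r}$ be the real roots of $W$, and $c_1,c_2,\dots$ its roots in the upper half-plane. The branch value at a root $y$ varies by $a(y)/q(y)^2$. Up to positive factors, the Jacobian of the branch coordinates is thus the determinant of
\[
R_{2n-3}\ni a\longmapsto\big(a(y_1),\dots,a(y_{2r}),\operatorname{Re}a(c_1),\operatorname{Im}a(c_1),\dots\big).
\]
This is the Vandermonde determinant of $y_1,\dots,y_{2r},\bar c_1,c_1,\dots$, divided by $2\sqrt{-1}$ for each conjugate pair. Its factors are the differences $y_j-y_i$ with $i<j$, the numbers $\operatorname{Im}c_j$, and squares of absolute values. It is positive, so the two orientations agree.
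\end{proof}

\subsection{Induced orientation on the boundary}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
The map $(\ev,\pi)$ sends $\bb$ to $L\times\M_{\delta_1}\times\M_{\delta_2}$ and $\ee$ to $L\times\M_{\lf,d}$. In both cases source and target have equal dimension. By the change of variables formula, it is enough to show that almost every point of an orbifold chart of the target has $k_{\delta_1}k_{\delta_2}$, respectively $-d$, preimages counted with signs.

\medskip
\emph{The face $\bb$.} Let $f_1,f_2$ be generic maps, and let $w\in L$ be a regular value of both. A preimage of $(w,f_1,f_2)$ is a choice of a boundary point over $w$ on each disk. Let $\sigma_j$ be the sign of the derivative of $f_j$ along the boundary at the chosen point. The sum of $\sigma_j$ over all choices is the winding number $k_{\delta_j}$, so we must show that the preimage has sign $\sigma_1\sigma_2$.

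The function $x_j=\sigma_j(f_j-w)$ is a local coordinate on the $j^{th}$ disk with values in the upper half-plane. The node is smoothed by
\[
x_1x_2=-\tau,\qquad f=w+\sigma_1x_1+\sigma_2x_2,\qquad\tau\geq0,
\]
and $w,\tau$ together with the coordinates of $f_1,f_2$ form a chart of $\M_\delta$. The new ramification points are given by $x_1^2=-\sigma_1\sigma_2\tau$, and their images are $w+2\sigma_1x_1$.
\begin{enumerate}[(a)]
\item If $\sigma_1=\sigma_2$, there is one new interior point, with image $w+2\sigma_1\sqrt{-1}\sqrt\tau$.
\item If $\sigma_1=-\sigma_2$, there are two new boundary points, with images $w-2\sigma_1\sqrt\tau$ and $w+2\sigma_1\sqrt\tau$.
\end{enumerate}
In both cases the new branch coordinates, in the order listed, define the orientation $\sigma_1\,dw\wedge d\tau$.

Place the base point on the first disk just before the node, so that $\sigma=\sigma_1$. The boundary of the smoothed disk runs through the neck along $x_1<0$, around the second disk, back along $x_1>0$, and around the first disk. Each disk has an even number of boundary ramification points, so these two blocks can be moved in \eqref{eq:or} without a sign. Each block is listed starting from the node. The coordinates of $f_j$ therefore contribute $\sigma_j\oo_j$, where $\oo_j$ is the orientation of $\M_{\delta_j}$. We obtain
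\[
\oo=\sigma_1\,(\sigma_1\,dw\wedge d\tau)\wedge\sigma_1\oo_1\wedge\sigma_2\oo_2=(-d\tau)\wedge\sigma_1\sigma_2\,dw\wedge\oo_1\wedge\oo_2.
\]
The outward normal is $-\partial/\partial\tau$, so the sign is $\sigma_1\sigma_2$.

\medskip
\emph{The face $\ee$.} For a generic closed map $g$ and almost every $w\in L$, the preimages of $(w,g)$ are the $d$ points of $g^{-1}(w)$. At such a point use the coordinate $x=g-w$. The nearby disks are given by
\[
|x|\geq\sqrt\tau,\qquad f=w+x+\tau/x.
\]
On the boundary circle, $f$ has a maximum $w+2\sqrt\tau$ and a minimum $w-2\sqrt\tau$. A base point just before the maximum has $\sigma=1$. The remaining coordinates give the complex orientation $\oo_\C$ of $\M_{\lf,d}$. Up to positive factors,
\[
\oo=d(w+2\sqrt\tau)\wedge d(w-2\sqrt\tau)\wedge\oo_\C=(-d\tau)\wedge(-dw)\wedge\oo_\C.
\]
Each of the $d$ preimages thus has sign $-1$.
\end{proof}

\end{document}
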